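\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sq}{\operatorname{sq}}

\title{Factors of Polynomials with Few Variables per Monomial are Sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von zur Gathen and Kaltofen asked how many monomials a factor of a sparse polynomial can have. The known general upper bounds are exponential once the degree is comparable to the number of variables. We prove bounds in characteristic zero whose exponent does not depend on the degree.

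Suppose that every monomial of $f$ involves at most $r$ variables. We show that there is a set of at most $R(r)$ variables outside of which every monomial of every factor of $f$ involves at most $r$ variables. Hence, for fixed $r$, all factors have polynomially many monomials, and over $\Q$ we find them in deterministic polynomial time. We also obtain a subexponential bound for every $s$-sparse polynomial of polynomial degree whose exponent vectors lie within Hamming distance $s^{o(1)}$ of a subspace of dimension $s^{o(1)}$. Neither bound holds uniformly in positive characteristic. The question for arbitrary sparse polynomials remains open.

The main tool is a regularity lemma in which the number of variables per monomial takes the place of the degree.
\end{abstract}

\section{Introduction}

Kaltofen \cite{Kal89} proved that the factors of a low-degree polynomial with a small algebraic circuit have small circuits too. Whether weaker models share this property has been a guiding question in the study of factorization. Kumar, Ramanathan, Saptharishi and Volk \cite{KRSV24} singled out two cases, constant-depth circuits and sparse polynomials. Their deterministic algorithm needs a size bound for the factors as part of its input, because no such bound was available. The constant-depth case has since been settled in characteristic zero: these circuits can be factored in deterministic subexponential time \cite{BKRSS25} and are closed under factoring \cite{BKRRSS26}.

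The sparse case is much less understood. Write $\|f\|$ for the number of monomials of $f$. Throughout, $f$ has $n$ variables, individual degree at most $d\ge1$, and $\|f\|\le s$. Von zur Gathen and Kaltofen \cite{GK85} noted that $\prod_i(x_i^d-1)$ has a factor with $s^{\log d}$ monomials, and asked whether the blow-up can be more than quasipolynomial. Bhargava, Saraf and Volkovich \cite{BSV20} proved the upper bound $s^{O(d^2\log n)}$. For symmetric Newton polytopes this was improved to $s^{O(d^2\log d)}$ by Bisht and Saxena \cite{BS22}, and to $(d+1)s^{O(d)}$ by Bhargava, Hu and Shaaban \cite{BHS26}. Recent algorithms \cite{CS26,BKRS26} likewise bound the individual degree of the input or of the factors they look for.

For $d\approx n$ all of these sparsity bounds are exponential. This cannot be avoided by an argument that works over every field. In characteristic $p$,
\begin{equation}\label{eq:frob}
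(x_1+\dots+x_n)^{p-1}\quad\text{divides}\quad x_1^p+\dots+x_n^p,
\end{equation}
and for $p\approx n$ the factor has $2^{\Omega(n)}$ monomials. In characteristic zero, Ehrenfeucht and Pe\l czy\'nski showed that a sum of three or more nonconstant univariate polynomials in separate variables is irreducible (see \cite{Sch85,Vol15}). So nothing like \eqref{eq:frob} can happen when each monomial involves one variable. To our knowledge, exponentially large factors had not been ruled out even when each monomial involves two.

\subsection{Our Results}

The \emph{width} $w(f)$, also called the bottom support, is the largest number of distinct variables in a monomial of $f$. For a set $Y$ of variables, $w_Y(f)$ is the largest number of variables outside $Y$ in a monomial of $f$. Our main result says that, once a bounded number of variables is ignored, width behaves under factorization as degree does.

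\begin{theorem}[Factors of polynomials of bounded width]\label{thm:main}
There is a computable function $R$ with the following property. Let $\F$ have characteristic zero and let $f\in\F[x_1,\dots,x_n]$ be nonzero, of width at most $r$ and of any degree. Then there is a set $Y$ of at most $R(r)$ variables such that every factorization $f=g_1\cdots g_k$ satisfies
\[
w_Y(g_1)+\dots+w_Y(g_k)\le r .
\]
In particular, every factor $g$ of $f$ has width at most $R(r)+r$, and
\[
\|g\|\le (d+1)^{R(r)}(nd+1)^r .
\]
\end{theorem}

The set $Y$ is needed. The construction of \cite{BHS26} has width at most $2m^2$ and a factor of width $m^3$, so $R(r)=\Omega(r^{3/2})$. The exponent of $n$ is optimal, since $f$ itself can have $\binom nr d^r$ monomials.

The next theorem allows the width to grow. It also allows monomials that involve many variables, provided that their exponent vectors are close to a subspace of small dimension.

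\begin{theorem}[Exponents close to a subspace]\label{thm:wide}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $f\ne0$ be a polynomial over a field of characteristic zero, let $\Lambda\subseteq\Q^n$ be a subspace of dimension $k$, and let $\rho\ge1$. Suppose that every exponent vector of $f$ differs from some vector of $\Lambda$ in at most $\rho$ coordinates. Then every factor $g$ of $f$ satisfies
\[
\|g\|\le(3nd)^{(k+1)B},\qquad B=\min\{R(\rho)+2\rho+1,\ C_\varepsilon\,\rho\, s^{\varepsilon}\}.
\]
If $\Lambda=0$, then also $w(g)\le C_\varepsilon\,\rho\, s^\varepsilon$.
\end{theorem}

When $n,d\le\poly(s)$ and $k,\rho\le s^{o(1)}$, the bound is $\exp(s^{o(1)})$. This range contains the examples of \cite{GK85} and \cite{BHS26}, which give the largest known gaps in characteristic zero. Taking $\Lambda$ to be the line through $(1,\dots,1)$ covers all symmetric polynomials.

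\begin{corollary}[Symmetric support]\label{cor:sym}
In characteristic zero, suppose that the set of monomials of $f\neq0$ is invariant under permutations of the variables. Then every factor of $f$ has at most $(3nd)^{s^{o(1)}}$ monomials. If $s\le n^c$ for a constant $c$, then every factor has at most $(3nd)^{O_c(1)}$ monomials.
\end{corollary}

The hypothesis is stronger than having a symmetric Newton polytope, as assumed in \cite{BS22,BHS26}. In return, $d$ disappears from the exponent.

Finally, the width bounds reduce factorization to linear algebra. The algorithm below outputs the true factors and nothing else, each as an explicit list of monomials.

\begin{theorem}[Deterministic factorization]\label{thm:alg}
Fix $\varepsilon>0$. There is a deterministic algorithm that takes a nonzero $f\in\Q[x_1,\dots,x_n]$ of width at most $r$, with coefficients of bit-complexity at most $t$, and outputs its irreducible factors over $\Q$ with their multiplicities. It runs in time $\poly((3nd)^W,t)$, where $W=\min\{R(r)+r,\ C_\varepsilon r s^\varepsilon\}$. For fixed $r$ this is $\poly(n,d,t)$.
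\end{theorem}

\paragraph{What is not proved.}
We do not settle the question of \cite{GK85} in full. Our theorems give nothing when the exponent vectors are far from every subspace of small dimension. Moreover, our $R$ comes from an Ackermann-type recursion. So for growing width we get a subexponential bound, where one would hope for a quasipolynomial one.

\paragraph{The role of the field.}
By \eqref{eq:frob}, no function $R$ works in all characteristics, even for $r=1$. Our proof passes through finite fields, but only those whose characteristic is much larger than the degree.

\subsection{Open Problems}
\begin{itemize}
\item Can $R(r)$ be taken polynomial in $r$? This would give quasipolynomial factor sparsity for all polynomials of polylogarithmic width.
\item Does a subexponential bound hold for all sparse polynomials in characteristic zero? By Theorem~\ref{thm:wide}, the matrix of exponents of a counterexample cannot be a sum of a matrix of small rank and a matrix with sparse rows.
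\end{itemize}

\subsection*{Organization}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tests} develops our main tool, derivative tests, and Section~\ref{sec:regular} uses it to prove Theorem~\ref{thm:main}. Section~\ref{sec:wide} proves Theorem~\ref{thm:wide} and Corollary~\ref{cor:sym}, and Section~\ref{sec:alg} gives the algorithm. The classical results that we quote are stated in Appendix~\ref{sec:facts}.

\section{Proof Overview}\label{sec:overview}

The plan is to write $f=\Phi(u_1,\dots,u_\ell)$, where $\Phi$ has degree at most $r$ and the $u_i$ have small width and behave like independent variables. The factors of $f$ then come from the factors of $\Phi$, and so have small width. The coefficients of $\Phi$ and of the $u_i$ may depend arbitrarily on a few variables $Y$, which we move into the ground field.

\medskip\noindent\textbf{Measuring structure without the degree:}
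If $u$ has width $j$, then a mixed derivative of $u$ in $j$ distinct variables depends only on those variables. These derivatives form a tensor of order $j$, whatever the degree of $u$ may be. We ask whether the small subarrays of this tensor satisfy a determinant-like identity, which we call a \emph{test}.

\medskip\noindent\textbf{If an identity holds:}
We take an identity of the least possible size and solve it for one entry. This expresses every entry of the tensor through derivatives of $u$ in a few fixed variables. Once these variables are in the ground field, those derivatives have width less than $j$. So $u$ is a polynomial in a bounded number of polynomials of smaller width.

\medskip\noindent\textbf{If the identity fails:}
We reduce modulo a large prime and bound the character sum of $u$ over $\F_q$. The Cauchy--Schwarz inequality, applied $j-1$ times, turns it into a product of univariate sums. Weil's bound saves a factor $O(d/\sqrt q)$ on each nontrivial one, and the failure of the identity ensures that many are nontrivial. We let $q$ tend to infinity, so the degree affects only a constant that plays no role.

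\medskip\noindent\textbf{From equidistribution to factors:}
We keep decomposing until no linear combination of polynomials of equal width satisfies the relevant identity. The values of $(u_1,\dots,u_\ell)$ are then almost uniformly distributed. Counting points shows that $G(u_1,\dots,u_\ell)$ is irreducible whenever $G$ is.

\paragraph{Relation to earlier work.}
Decomposing polynomials into pseudorandom ones goes back to Schmidt \cite{Schm85}, Green and Tao \cite{GT09}, and Kaufman and Lovett \cite{KL08}. Ananyan and Hochster \cite{AH20} proved irreducibility statements for such systems, and Kazhdan and Ziegler \cite{KZ20} derived them from equidistribution. Gowers and Karam \cite{GK22} use the number of variables in a monomial as an induction parameter for polynomials on product sets. We also borrow two devices. Solving a minimal equation for one entry is due to Draisma \cite{Dra19} and Bik, Draisma and Eggermont \cite{BDE19}. Bounding a rank by differentiating the local equations of a subvariety appears in \cite{Schm85,KLP24}. The bounds in these works depend on the degree, and are of no use when $d\approx n$. What is new here is a version of the theory that is uniform in the degree.

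\section{Notation and preliminaries}\label{sec:prelim}

We work with Laurent polynomials, which we will need in Section~\ref{sec:wide}.
\begin{itemize}
\item $K[x^{\pm}]$ is the ring of Laurent polynomials over a field $K$ in a finite set of variables $x_i$. It has unique factorization, and its units are the nonzero multiples of monomials. The set of exponent vectors of $f$ is $\supp(f)$.
\item A monomial \emph{involves} $x_i$ if its exponent of $x_i$ is nonzero. Width is defined as before, and $W_j$ is the space of Laurent polynomials of width at most $j$. Thus $W_0=K$ and $W_iW_j\subseteq W_{i+j}$.
\item We identify variables with their indices. For a set $Y$, the number $w_Y(f)$ is the width of $f$ as a Laurent polynomial over $K(x_Y)$ in the remaining variables.
\item $\partial_i$ is $\partial/\partial x_i$, and $\partial_I=\prod_{i\in I}\partial_i$ for a set $I$.
\item An \emph{array} of order $j$ and size $e$ is a function $T$ on $[e]^j$. For $j\ge2$, its \emph{partition rank} \cite{Nas20} is the least number of arrays of the form $A(t_S)B(t_{[j]\setminus S})$, with $\emptyset\ne S\subsetneq[j]$, that sum to $T$.
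\end{itemize}

\begin{observation}\label{obs:der}
Let $u\in W_j$.
\begin{enumerate}
\item If $A\subseteq Y$ and $|A|\le j$, then $w_Y(\partial_Au)\le j-|A|$. In particular, if $|I|=j$ then $\partial_Iu$ involves only variables in $I$.
\item If $u\in W_{j-1}$, then $\partial_Iu=0$ whenever $|I|=j$. The converse holds in characteristic zero.
\item If $v_a\in W_{j_a}$ for $a\in[m]$ and $|I|=j_1+\dots+j_m$, then
\[
\partial_I(v_1\cdots v_m)=\sum \partial_{I_1}v_1\cdots\partial_{I_m}v_m,
\]
summed over the ordered partitions $(I_1,\dots,I_m)$ of $I$ with $|I_a|=j_a$.
\end{enumerate}
\end{observation}
\begin{proof}
The operator $\partial_A$ kills every monomial that misses a variable of $A$. In characteristic zero it sends the other monomials to nonzero multiples of distinct monomials. This gives the first two items. The third is the product rule, in which terms with some $|I_a|>j_a$ vanish.
\end{proof}

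\section{Derivative tests}\label{sec:tests}

\begin{definition}[Tests]
A \emph{test} of order $j\ge1$ and size $e\ge0$ is a nonzero linear combination of the monomials
\[
T_\pi=\prod_{t=1}^e T(t,\pi_2(t),\dots,\pi_j(t)),\qquad \pi=(\pi_2,\dots,\pi_j)\in S_e^{\,j-1},
\]
in the entries of an array $T$.
\end{definition}

Each $T_\pi$ uses every index of $[e]$ exactly once in each of the $j$ directions. The determinant is a test of order two. The tests of size zero are the nonzero constants.

\begin{definition}[Annihilation]
A \emph{frame} is an injective map $\iota$ from $[j]\times[e]$ to the set of variables. For $u\in W_j$ it defines the array
\[
T^{u,\iota}(t_1,\dots,t_j)=\partial_{\iota(1,t_1)}\cdots\partial_{\iota(j,t_j)}u .
\]
A test $Q$ of order $j$ and size $e$ \emph{annihilates} $u$ if $Q(T^{u,\iota})=0$ for every frame $\iota$.
\end{definition}

By Observation~\ref{obs:der}, adding an element of $W_{j-1}$ to $u$ does not change these arrays. We first show that low partition rank is detected by a test.

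\begin{lemma}[Tests for low rank]\label{lem:exists}
For all $j\ge2$ and $c\ge1$ there is a test of order $j$ with integer coefficients that vanishes on all arrays of its size that have partition rank at most $c$, over every field.
\end{lemma}
\begin{proof}
Let $\lambda$ range over the pairs $(S,a)$ with $\emptyset\ne S\subsetneq[j]$ and $a\in[c]$. There are $L\le2^jc$ such pairs. Consider the array of size $e$
\[
T(t)=\sum_{\lambda=(S,a)}A_\lambda(t_S)\,B_\lambda(t_{[j]\setminus S}),
\]
where the entries of all $A_\lambda$ and $B_\lambda$ are distinct indeterminates. Every array of partition rank at most $c$ is a specialization of $T$. So it suffices to show that the $(e!)^{j-1}$ integer polynomials $T_\pi$ are linearly dependent.

A monomial of $T_\pi$ is a product of $2e$ indeterminates whose index tuples partition $[j]\times[e]$. To describe it, first give for each $(k,t)\in[j]\times[e]$ the name $A_\lambda$ or $B_\lambda$ of the factor containing it. This name determines the directions of that factor. Next, whenever $k$ is not the first of these directions, give the index of the factor in its first direction. The second step concerns $je-2e$ pairs. Hence at most $(2L)^{je}e^{(j-2)e}$ monomials occur in all the $T_\pi$ together. For $e>3^{j-1}(2L)^j$ this is less than $(e/3)^{(j-1)e}\le(e!)^{j-1}$.
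\end{proof}

For each $M\ge1$ we now fix a test $Q_{j,M}$ of order $j$. For $j=1$ it is $T(1)\cdots T(M)$. For $j\ge2$ it is a test from Lemma~\ref{lem:exists} with $c=2^jM$. Its size depends only on $j$ and $M$, and is computable.

\subsection{Annihilated polynomials decompose}

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $K$ have characteristic zero, and let $u\in W_j$ be annihilated by a test of order $j$ and size $e$. Then there is a set $Y$ of at most $je$ variables such that
\[
u=\Psi+v_0,\qquad w_Y(v_0)\le j-1 .
\]
Here $\Psi$ is a $K(x_Y)$-linear combination of products $\partial_{A_1}u\cdots\partial_{A_m}u$, in which $A_a\subseteq Y$, $\ 1\le|A_a|\le j-1$, and $\sum_a(j-|A_a|)=j$.
\end{lemma}
\begin{proof}
Let $Q$ be a test that annihilates $u$, of the least possible size. We may take $e$ to be this size. Then $e\ge1$, because a nonzero constant does not vanish on the empty frame. After permuting the indices separately in each direction, we may assume that $\prod_tT(t,\dots,t)$ occurs in $Q$. Write
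\[
Q=Q_0\cdot T(e,\dots,e)+Q_1,
\]
where $T(e,\dots,e)$ does not occur in $Q_1$. Then $Q_0$ is a test of size $e-1$. By minimality, there is a frame $\iota_0$ of size $e-1$ with $\kappa=Q_0(T^{u,\iota_0})\ne0$. Let $Y$ be its image. By Observation~\ref{obs:der}, $\kappa\in K(x_Y)$.

Take any distinct $i_1,\dots,i_j\notin Y$, let $I$ be the set of them, and extend $\iota_0$ to a frame $\iota$ by $\iota(k,e)=i_k$. Since $Q$ annihilates $u$,
\[
\partial_Iu=-\kappa^{-1}Q_1(T^{u,\iota}).
\]
Consider a monomial of $Q_1$. The index $e$ occurs once in each direction, and not all of these occurrences are in the same entry. So the entries that contain it divide $[j]$ into nonempty sets $S_1,\dots,S_m$ with $m\ge2$. The entry belonging to $S_a$ is $\partial_{\{i_k:k\in S_a\}}v_a$, where $v_a=\partial_{A_a}u$ for a set $A_a\subseteq Y$ of size $j-|S_a|$. The remaining entries lie in $K(x_Y)$. Hence $\partial_Iu$ is a sum of terms
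\[
\gamma\prod_{a=1}^m\partial_{\{i_k:k\in S_a\}}v_a,\qquad\gamma\in K(x_Y),
\]
where $\gamma$, the $S_a$ and the $v_a$ do not depend on $i_1,\dots,i_j$.

Average this identity over the $j!$ orderings of $I$. Over $K(x_Y)$ we have $v_a\in W_{|S_a|}$. By the third item of Observation~\ref{obs:der}, the term above averages to
\[
\gamma\,\frac{|S_1|!\cdots|S_m|!}{j!}\;\partial_I(v_1\cdots v_m).
\]
We obtain a single $\Psi$ of the required form with $\partial_I(u-\Psi)=0$ for every $j$-set $I$ disjoint from $Y$. By the second item of the observation, $w_Y(u-\Psi)\le j-1$.
\end{proof}

For $j=1$ we have $\Psi=0$, and the lemma says that $u$ depends only on the variables in $Y$.

\subsection{Other polynomials have small character sums}

\begin{lemma}[Cancellation]\label{lem:bias}
Let $\F_q$ have characteristic $p>d$, and let $\psi$ be a nontrivial additive character of $\F_q$. Let $u\in W_j$ have coefficients in $\F_q$ and exponents in $[-d,d]$. If $Q_{j,M}$ does not annihilate $u$, then
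\[
\Bigl|\E_{x}\psi(u(x))\Bigr|\le C\,q^{-M/2^j},
\]
where the coordinates of $x$ are uniform and independent in $\F_q^*$, and $C$ depends only on $j$, $M$ and $d$.
\end{lemma}
\begin{proof}
Write $Q=Q_{j,M}$. Choose a frame $\iota$ with $Q(T)\ne0$, where $T=T^{u,\iota}$, and let $I_k=\iota(\{k\}\times[e])$. Fixing the variables outside the frame to nonzero values does not change $T$. So we may assume that $I_1\cup\dots\cup I_j$ is the set of all variables. Implied constants will depend only on $j$, $M$ and $d$.

\paragraph{Reduction to univariate sums.}
Introduce a copy $y_i$ of $x_i$ for each $i\in I_2\cup\dots\cup I_j$, and let $z$ be the tuple of all these $x_i$ and $y_i$. Let $\Delta_kF$ be $F$ minus the result of replacing $x_i$ by $y_i$ in $F$ for all $i\in I_k$. Put $U=\Delta_2\cdots\Delta_ju$. Applying the Cauchy--Schwarz inequality once for each of $I_2,\dots,I_j$ gives
\[
\bigl|\E\psi(u)\bigr|^{2^{j-1}}\le\E_z\Bigl|\E_{x_{I_1}}\psi(U)\Bigr| .
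\]
A monomial of $u$ contributes to $U$ only if it involves a variable from each of $I_2,\dots,I_j$. It then involves at most one variable from $I_1$. Therefore
\[
U=U_0(z)+\sum_{i\in I_1}U_i(x_i;z),
\]
where $U_i$ is a Laurent polynomial in $x_i$ without constant term. For a value of $z$, let $J(z)$ be the set of $i\in I_1$ with $U_i(\,\cdot\,;z)\ne0$. The inner average is a product over $i\in I_1$. By Weil's bound (Fact~\ref{fact:weil}), each factor with $i\in J(z)$ has absolute value at most $4d/\sqrt q$. Thus
\begin{equation}\label{eq:cs}
\bigl|\E\psi(u)\bigr|^{2^{j-1}}\le(4d)^Mq^{-M/2}+\Pr_z\bigl[\,|J(z)|<M\,\bigr].
\end{equation}
If $j=1$, then $z$ is empty, and $Q(T)\ne0$ says that $u$ depends on all $M$ variables of $I_1$. The probability in \eqref{eq:cs} is then zero and we are done. Assume from now on that $j\ge2$.

For $J\subseteq I_1$ with $|J|<M$, let $V_J$ be the set of $z$ with nonzero coordinates in $\overline{\F}_p$ at which all coefficients of all $U_i$ with $i\in I_1\setminus J$ vanish. We claim that every component of $V_J$ has codimension at least $M$. By Fact~\ref{fact:count}, the probability in \eqref{eq:cs} is then $O(q^{-M})$, which proves the lemma.

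\paragraph{A large component gives low partition rank.}
Suppose that $V_J$ has a component of codimension $b<M$. Let $\mathcal O$ be the localization of $\overline{\F}_p[z^{\pm}]$ at its prime ideal, and let $L$ be the residue field. This is a regular local ring of dimension $b$, so its maximal ideal has $b$ generators $G_1,\dots,G_b$. For $i\in I_1\setminus J$, the coefficients of $\partial_iU=\partial_iU_i$ lie in that ideal. Hence
\[
\partial_iU=\sum_{a=1}^bG_aH_{a,i},\qquad H_{a,i}\in\mathcal O[x_i^{\pm}].
\]
Choose $i_k\in I_k$ for $2\le k\le j$ and differentiate with respect to $x_{i_2},\dots,x_{i_j}$. The left side becomes $\partial_i\partial_{i_2}\cdots\partial_{i_j}u$, because every term of $U$ other than $u$ itself is free of $x_{I_k}$ for some $k\ge2$. Now reduce modulo the maximal ideal. The terms in which $G_a$ is not differentiated vanish, and we obtain
\[
\partial_i\partial_{i_2}\cdots\partial_{i_j}u\equiv\sum_{a=1}^b\ \sum_{\emptyset\ne S\subseteq\{2,\dots,j\}}
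\bigl(\partial_{\{i_k:k\in S\}}G_a\bigr)\bigl(\partial_{\{i_k:\,k\ge2,\ k\notin S\}}H_{a,i}\bigr).
\]
So, over the field $L(x_{I_1})$, the part of $T$ that avoids $J$ has partition rank at most $2^{j-1}b$.

\paragraph{Passing to a generic point.}
The images of the coordinates of $z$ generate $L$, and some subset of them that omits only $b$ coordinates is a transcendence basis over $\overline{\F}_p$. Let $J'$ be the set of $i$ for which $x_i$ is omitted. Define a point $\xi$ as follows. For $i\in(I_2\cup\dots\cup I_j)\setminus J'$, let $\xi_i$ be the image of $x_i$ in $L$. For $i\in I_1\cup J'$, let $\xi_i$ be a new indeterminate. The coordinates of $\xi$ are algebraically independent over $\overline{\F}_p$.

Each entry of $T$ depends only on its own $j$ variables. Hence the part of $T(\xi)$ that avoids $J\cup J'$ has partition rank at most $2^{j-1}b$. Restoring one deleted index adds one slice, and so raises the partition rank by at most one. Thus $T(\xi)$ has partition rank at most $2^{j-1}M+2M\le2^jM$, and $Q(T(\xi))=0$. By algebraic independence, $Q(T)=0$. This contradicts the choice of $\iota$ and proves the claim.
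\end{proof}

\section{Regular systems}\label{sec:regular}

Fix $r\ge1$. A \emph{system} over $K$ is a tuple $u=(u_1,\dots,u_\ell)$ together with \emph{weights} $j_1,\dots,j_\ell\in[r]$ such that $u_a\in W_{j_a}$. The \emph{weighted degree} of $\Phi\in K[z_1,\dots,z_\ell]$ gives $z_a$ the weight $j_a$. The width of $\Phi(u)$ is at most the weighted degree of $\Phi$.

\begin{definition}[Regularity]
Let $M=2^r(\ell+1)$. The system is \emph{regular} if, for every $j\in[r]$, no nontrivial $K$-linear combination of its members of weight $j$ is annihilated by $Q_{j,M}$.
\end{definition}

\begin{lemma}[Regularization]\label{lem:reg}
There is a computable function $R_0$ with the following property. Let $\F$ have characteristic zero and let $f\in\F[x^\pm]$ have width at most $r$. Then there is a set $Y$ of at most $R_0(r)$ variables such that $f=\Phi(u)$, where
\begin{itemize}
\item $u$ is a regular system in the variables outside $Y$ over the algebraic closure $K$ of $\F(x_Y)$, and
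\item $\Phi\in K[z]$ has weighted degree at most $r$.
\end{itemize}
If $f$ is a polynomial, so are the members of $u$.
\end{lemma}
\begin{proof}
Start with $Y=\emptyset$, the system $(f)$ with weight $r$, and $\Phi=z_1$. Suppose that the current system is not regular. Then some nontrivial combination $v$ of its members of some weight $j$ is annihilated by $Q_{j,M}$. After an invertible linear change among the members of weight $j$, we may assume that $v$ is one of them.

Apply Lemma~\ref{lem:decomp} to $v$, add the resulting variables to $Y$, and enlarge $K$ accordingly. If $j=1$, then $v$ now lies in $K$ and we delete it. Otherwise we replace $v$ by $v_0$, with weight $j-1$, and the derivatives $\partial_Av$ of that lemma, with weights $j-|A|$. The other members keep their weights. Substituting $v=\Psi+v_0$ into $\Phi$ does not raise its weighted degree. If the old members were polynomials in the variables outside $Y$, so are the new ones.

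Let $\ell_i$ be the number of members of weight $i$, and let $e$ be the size of $Q_{j,M}$. The step lowers $\ell_j$ by one and leaves $\ell_{j+1},\dots,\ell_r$ unchanged. It adds at most $2^{je}$ members of lower weight, and at most $je$ variables to $Y$. The number $e$ depends only on $r$, $j$ and $\ell_1+\dots+\ell_r$.

So each vector $(\ell_r,\dots,\ell_1)$ has a finite, computable set of possible successors, all lexicographically smaller. The tree of possible sequences of vectors starting at $(1,0,\dots,0)$ is finitely branching and has no infinite path. By K\H{o}nig's lemma it is finite. Hence the process ends with a regular system, and we may take $R_0(r)$ to be the largest sum of the numbers $je$ along a path.
\end{proof}

\begin{lemma}[Regular systems preserve irreducibility]\label{lem:irr}
Let $K$ be algebraically closed of characteristic zero and let $u$ be a regular system over $K$. If $G\in K[z_1,\dots,z_\ell]$ is irreducible, then $G(u)$ is irreducible in $K[x^\pm]$.
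\end{lemma}
\begin{proof}
Let $y$ be a new variable. We first prove the following statement.
\begin{quote}
$(*)$\quad If $u$ is regular and $H\in K[y,z]$ is irreducible, then $H(y,u)$ is a unit times a positive power of an irreducible element of $K[y,x^\pm]$.
\end{quote}
Fix the number $n$ of $x$-variables, the weights, a bound $d$ on the absolute values of the exponents in $u$, and a bound on $\deg H$. Then $(*)$ is a first-order sentence about the coefficients of $u$ and $H$, since the tests $Q_{j,M}$ have integer coefficients. By Fact~\ref{fact:lef}, it suffices to prove it over $\overline{\F}_p$ for all primes $p>d$.

Let $\F_{q_0}$ be a field over which $u$, $H$ and all irreducible factors of $H(y,u)$ are defined, and let $q$ tend to infinity through powers of $q_0$. Take a nonzero $c\in\F_q^\ell$, and let $j$ be the largest weight of a member with $c_a\ne0$. Then $\sum_ac_au_a$ lies in $W_j$ and differs from its part of weight $j$ by an element of $W_{j-1}$. So it is not annihilated by $Q_{j,M}$. By Lemma~\ref{lem:bias}, its character average is $O(q^{-M/2^r})=O(q^{-\ell-1})$, uniformly in $c$. Fourier inversion gives, for every $b\in\F_q^\ell$,
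\[
\Pr_{x\in(\F_q^*)^n}[u(x)=b]=q^{-\ell}\sum_{c\in\F_q^\ell}\psi(-\langle c,b\rangle)\,\E_x\psi(\langle c,u(x)\rangle)=q^{-\ell}\bigl(1+O(1/q)\bigr).
\]
By Fact~\ref{fact:count}, $H$ has $(1+o(1))q^\ell$ zeros in $\F_q^{\ell+1}$. Hence $H(y,u(x))$ has $(1+o(1))q^n$ zeros in $\F_q\times(\F_q^*)^n$. The zero polynomial would have about $q^{n+1}$ zeros. A nonzero element with exactly $\kappa\ge0$ non-associate irreducible factors has $(\kappa+o(1))q^n$ zeros, again by Fact~\ref{fact:count}. So $\kappa=1$, which proves $(*)$.

Taking $H=G$ gives $G(u)=\gamma x^bP^m$, with $\gamma\in K^*$, $b\in\Z^n$, $m\ge1$, and $P\in K[x^\pm]$ irreducible. It remains to show that $m=1$. Let a tilde denote the substitution $x_i\mapsto x_i^m$ for all $i$. It preserves width. Each monomial of a test $Q$ uses each variable of a frame exactly once, so the chain rule gives
\[
Q(T^{\tilde v,\iota})=\widetilde{Q(T^{v,\iota})}\cdot\prod_{i\in\operatorname{im}\iota}m\,x_i^{m-1}.
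\]
Therefore $\tilde u$ is regular as well. The polynomial $H=y^m-G$ is irreducible by Eisenstein's criterion. On the other hand,
\[
H(y,\tilde u)=y^m-\gamma\,(x^b\tilde P)^m
\]
is a product of $m$ distinct monic linear polynomials in $y$. By $(*)$ applied to $\tilde u$, we have $m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $R(r)=R_0(r)+r$. We begin with the statement for Laurent polynomials, where factors are determined only up to monomials.

\begin{theorem}\label{thm:laurent}
Let $\F$ have characteristic zero and let $f\in\F[x^\pm]$ be nonzero of width at most $r$. There is a set $Y$ of at most $R_0(r)$ variables such that, for every factorization $f=g_1\cdots g_k$ in $\F[x^\pm]$, there are monomials $\mu_1,\dots,\mu_k$ with $\sum_iw_Y(\mu_ig_i)\le r$.
\end{theorem}
\begin{proof}
Take $Y$, $K$, $u$ and $\Phi$ from Lemma~\ref{lem:reg}, and factor $\Phi=\gamma G_1\cdots G_m$ into irreducibles over $K$. By Lemma~\ref{lem:irr},
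\[
f=\gamma\,G_1(u)\cdots G_m(u)
\]
is a factorization into irreducibles in the Laurent ring over $K$ in the variables outside $Y$. By unique factorization, $[m]$ splits into sets $\mathcal J_1,\dots,\mathcal J_k$ such that
\begin{equation}\label{eq:assoc}
\mu_ig_i=\gamma_i\prod_{a\in\mathcal J_i}G_a(u)
\end{equation}
for some $\gamma_i\in K^*$ and some monomials $\mu_i$ in the variables outside $Y$. The width of the right side is at most the sum of the weighted degrees of its $G_a$. The weighted degrees of $G_1,\dots,G_m$ add up to that of $\Phi$, which is at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At most $r$ variables divide $f$. Move them into the ground field and then run the preceding proof. In total, $Y$ has at most $R(r)$ variables. The members of $u$ are now polynomials. So $g_i$ and $\prod_{a\in\mathcal J_i}G_a(u)$ are both polynomials over $K$ that divide $f$, and hence neither is divisible by a variable outside $Y$. This forces $\mu_i=1$ in \eqref{eq:assoc}.

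For the count, a monomial of a factor has at most $(d+1)^{|Y|}$ possible exponents on $Y$. Outside $Y$ it has at most $\sum_{i\le r}\binom nid^i\le(nd+1)^r$ possible exponents.
\end{proof}

\section{Monomials with many variables}\label{sec:wide}

We first restate Theorem~\ref{thm:laurent} without reference to coordinates. Say that $v\in\Z^n$ \emph{detects} $a\in\Q^n$ if $\langle v,a\rangle\ne0$.

\begin{lemma}\label{lem:detect}
Let $f\ne0$ be a polynomial over a field $\F$ of characteristic zero, and let $v_1,\dots,v_N\in\Z^n$. Suppose that every $a\in\supp(f)$ is detected by at most $r$ of the $v_i$. If $g$ divides $f$ and $m,m'\in\supp(g)$, then $m-m'$ is detected by at most $R(r)+2r$ of the $v_i$.
\end{lemma}
\begin{proof}
The map $x^a\mapsto x^a\prod_it_i^{\langle v_i,a\rangle}$ is a ring homomorphism from $\F[x]$ to $\F(x)[t^\pm]$. The image of $f$ is nonzero and has width at most $r$ in $t$. No terms cancel, so the exponent vectors of the image of $g$ are exactly the vectors $(\langle v_i,m\rangle)_i$ with $m\in\supp(g)$. By Theorem~\ref{thm:laurent} over $\F(x)$, any two of them differ in at most $|Y|+2r$ coordinates.
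\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Let $m,m'\in\supp(g)$, put $z=m-m'$, and let $\delta$ be the Hamming distance from $z$ to $\Lambda$.

\paragraph{Finding disjoint functionals.}
Suppose that $\delta>(k+1)(N-1)$. We construct $v_1,\dots,v_N\in\Z^n$ that are orthogonal to $\Lambda$, detect $z$, and have pairwise disjoint supports of size at most $k+1$.

Assume that fewer than $N$ have been chosen, and let $J$ be the set of coordinates outside their supports. Choose $P\subseteq J$ such that restriction to $P$ maps $\Lambda|_J$ bijectively onto $\Q^P$. Then $|P|\le k$. Let $\lambda\in\Lambda$ agree with $z$ on $P$. Fewer than $\delta$ coordinates lie outside $J$, so $z_i\ne\lambda_i$ for some $i\in J\setminus P$. On $\Lambda$, coordinate $i$ is a linear combination of the coordinates in $P$. Clearing denominators in this relation gives a vector $v\perp\Lambda$ supported on $P\cup\{i\}$, with $\langle v,z\rangle=v_i(z_i-\lambda_i)\ne0$. This completes the construction.

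Since the supports are disjoint, each $a\in\supp(f)$ is detected by at most $\rho$ of the $v_i$.

\paragraph{Bounding $\delta$.}
With $N=R(\rho)+2\rho+1$, such vectors would contradict Lemma~\ref{lem:detect}. Hence
\[
\delta\le(k+1)(R(\rho)+2\rho).
\]
Next let $r=\lceil1/\varepsilon\rceil$, $\ b=R(r)+2r+1$ and $N=\lfloor b\rho s^{1/r}\rfloor+1$, and suppose that $\delta>(k+1)(N-1)$. Choose $b$ of the $N$ vectors uniformly at random. A given $a\in\supp(f)$ is detected by at least $r$ of them with probability at most $\binom br(\rho/N)^r<1/s$. So there is a choice for which this happens to no $a\in\supp(f)$. All $b$ chosen vectors detect $z$, which again contradicts Lemma~\ref{lem:detect}. Hence
\[
\delta\le(k+1)\,b\,\rho\, s^{\varepsilon}.
\]

\paragraph{Counting.}
Let $\Delta$ be the smaller of these two bounds, and fix $m'$. Each $m\in\supp(g)$ has a set $D$ of at most $\Delta$ coordinates outside of which $m-m'$ agrees with a vector of $\Lambda$. There are at most $k$ coordinates outside $D$, depending only on $D$, that determine every vector of $\Lambda$ outside $D$. So $m$ is determined by $D$, its values on $D$, and its values on these $k$ coordinates. This gives
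\[
\|g\|\le(n(d+1)+1)^{\Delta}(d+1)^k\le(3nd)^{\Delta+k},
\]
which is the claimed bound with $C_\varepsilon=b+1$.

Finally, suppose that $\Lambda=0$, and let $m'$ be the lexicographically leading exponent of $g$. Then $x^{m'}$ divides the leading monomial of $f$, so it involves at most $\rho$ variables. Therefore $w(g)\le\rho+\Delta\le C_\varepsilon\rho s^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $\Lambda$ be spanned by $(1,\dots,1)$, and let $a\in\supp(f)$ have $\delta$ coordinates that differ from its most frequent value. Then $a$ is at distance $\delta$ from $\Lambda$. Its orbit under permutations has at least $\max\{2^\delta,\binom n\delta\}$ elements \cite[Lemma 4.2]{BHS26}. So $\delta\le\log_2s$, and the first claim follows from Theorem~\ref{thm:wide}.

If $s\le n^c$ and $n$ is large in terms of $c$, then $\delta\le\sqrt n$. Hence $n^c\ge(n/\delta)^\delta\ge n^{\delta/2}$ and $\delta\le2c$. For the finitely many smaller $n$ we have $\delta\le n=O_c(1)$. Now use the first bound on $B$ in Theorem~\ref{thm:wide}.
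\end{proof}

\section{Computing the factors}\label{sec:alg}

Call a polynomial \emph{admissible} if it is nonzero and has at most $s$ monomials, width at most $r$ and individual degree at most $d$. Let $U$ and $U'$ be the spaces of rational polynomials of individual degree at most $d$ and width at most $W$ and $2W$, respectively. Both have dimension $(3nd)^{O(W)}$. By Theorems~\ref{thm:main} and~\ref{thm:wide}, every divisor of an admissible polynomial lies in $U$. We solve the differential equation of Ruppert \cite{Rup99} and Gao \cite{Gao03} inside these spaces.

Fix a variable $y$ on which $f$ depends, and let $x$ denote the other variables. For a polynomial $A$ that depends on $y$, put $\sq(A)=A/\gcd(A,\partial_yA)$. This is the product of the distinct irreducible factors of $A$ that depend on $y$. If $A$ is admissible, we compute $\sq(A)$ by solving the linear system
\[
\alpha\,\partial_yA=\beta A,\qquad\alpha,\beta\in U .
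\]
Indeed, all polynomial solutions are multiples of the pair $(A,\partial_yA)/\gcd(A,\partial_yA)$. This pair lies in $U\times U$, because $\partial_yA$ is admissible too. So a nonzero solution with $\deg\alpha$ as small as possible has $\alpha=\sq(A)$, up to a scalar.

\paragraph{Algorithm (the irreducible factors of $f$ that depend on $y$).}
\begin{enumerate}
\item Compute $F=\sq(f)$ and let $D=\deg_yF$.
\item Substitute values $a_i\in\{0,\dots,3d^2\}$ for the variables $x_i$, one at a time. Choose each value so that the resulting restriction $f'$ of $f$ has $\deg_yf'=\deg_yf$ and $\deg_y\sq(f')=D$.
\item Factor $F(y,a)$ over $\Q$ into monic irreducibles $F_1,\dots,F_m$ and a scalar \cite{LLL82}.
\item Solve the following linear system for $P,P_i\in U'$ with $\deg_yP<D$ and for $c\in\Q^m$:
\[
\partial_i\Bigl(\frac PF\Bigr)=\partial_y\Bigl(\frac{P_i}F\Bigr)\ \text{ for all }i,\qquad
\frac{P(y,a)}{F(y,a)}=\sum_{j=1}^mc_j\frac{F_j'}{F_j}.
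\]
Put $j$ and $j'$ in the same class if $c_j=c_{j'}$ in every solution.
\item For each class, take a solution in which $c$ is the indicator vector of the class. Output a nonzero $G\in U$ of least degree with $F\,\partial_yG=PG$. As its multiplicity, output the multiplicity of $F_j$ in $f(y,a)$ for any $j$ in the class.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:alg}}

Every restriction $f'$ in Step 2 is admissible, so the conditions there can be checked. To see that a suitable value exists, let $f'$ be the current restriction and $F'=\sq(f')$. The leading coefficient of $f'$ in $y$ and the resultant of $F'$ and $\partial_yF'$ in $y$ are nonzero. Their product has degree at most $3d^2$ in the next variable, and any value that keeps this product nonzero works. At the end, $f(y,a)$ has full degree and $D$ distinct roots. Therefore $F(y,a)$ is squarefree of degree $D$, and the roots of $F$ in $y$ are $D$ power series in $x-a$ over $\overline\Q$ with distinct constant terms.

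Consider a solution in Step 4, and write $P/F=\sum_\xi\lambda_\xi/(y-\xi)$, where $\xi$ runs over these roots. The residue of $\partial_i(P/F)$ at $\xi$ is $\partial_i\lambda_\xi$, while a derivative in $y$ has no residues. So each $\lambda_\xi$ is a constant. Evaluating at $a$ shows that $\lambda_\xi=c_j$, where $F_j(\xi(a))=0$.

Let $g$ be the irreducible factor of $F$ over $\Q$ that vanishes at $\xi$. The rational polynomial $P-c_j\partial_yF$ also vanishes at $\xi$, so $g$ divides it. Hence all roots of $g$ have the same residue, and $c$ is constant on the set of $j$ with $F_j\mid g(y,a)$. Conversely, the polynomials $P=(F/g)\,\partial_yg$ and $P_i=(F/g)\,\partial_ig$ lie in $U'$, and they give a solution in which $c$ is the indicator vector of this set. So the classes correspond exactly to the irreducible factors of $F$.

In Step 5 the residues determine $P$, and so $P/F=\partial_yg/g$. The polynomial solutions $G$ are the products of $g$ with polynomials free of $y$. Since $g\in U$, the output is $g$ up to a scalar. Its multiplicity is correct because $F(y,a)$ is squarefree.

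Running the algorithm for every variable $y$ and removing repetitions gives all irreducible factors. Each linear system has size $(3nd)^{O(W)}$. Its coefficients come from $f$ by substituting small integers and then applying a bounded number of rounds of linear algebra and univariate factorization. So all numbers have bit-complexity $\poly((3nd)^W,t)$, and the running time is as claimed. \qed

\appendix
\section{Standard tools}\label{sec:facts}

\begin{fact}[Weil's bound \cite{Wei48,MM91}]\label{fact:weil}
Let $\F_q$ have characteristic $p>d$ and let $\psi$ be a nontrivial additive character of $\F_q$. If $\varphi\in\F_q[x^\pm]$ is a nonconstant univariate Laurent polynomial with exponents in $[-d,d]$, then
\[
\Bigl|\sum_{x\in\F_q^*}\psi(\varphi(x))\Bigr|\le2d\sqrt q .
\]
\end{fact}

\begin{fact}[Counting points \cite{LW54}]\label{fact:count}
Consider varieties in affine $m$-space over $\overline{\F}_p$, or in an open subset of it where some coordinates are required to be nonzero.
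\begin{enumerate}
\item A variety of dimension at most $\delta$ that is cut out by polynomials of degree at most $D$ has at most $C(m,D)\,q^\delta$ points over $\F_q$. (B\'ezout's inequality bounds the total degree of its components in terms of $m$ and $D$.)
\item A fixed absolutely irreducible variety of dimension $\delta$ defined over $\F_{q_0}$ has $q^\delta+O(q^{\delta-1/2})$ points over $\F_q$, as $q$ runs through the powers of $q_0$.
\end{enumerate}
\end{fact}

\begin{fact}[Lefschetz principle {\cite[Section 2.2]{Mar02}}]\label{fact:lef}
A first-order sentence in the language of rings that holds in $\overline{\F}_p$ for all sufficiently large primes $p$ holds in every algebraically closed field of characteristic zero.
\end{fact}

\end{document}
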